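# A short trace proof of the sharp lower bound for prefix-matrix factorizations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Q$ be the $n\times n$ lower-triangular all-ones matrix. We give a self-contained proof, less than a page long, that every real factorization $Q=AB$ satisfies $\|A\|_{2\to\infty}\|B\|_{1\to1}\ge(\ln n)^{3/2}/\sqrt{54}$. The proof counts the ones in a band matrix, bounds that count using one orthogonal projection, and sums over the width of the band.

## 1. The result and previous work

Let $Q\in\mathbb R^{n\times n}$ have entries $Q_{ij}=1$ for $j\le i$ and $Q_{ij}=0$ otherwise. Write $\|A\|_{2\to\infty}$ for the largest $\ell_2$ norm of a row of $A$, and $\|B\|_{1\to1}$ for the largest $\ell_1$ norm of a column of $B$. Define

$$
\gamma_{2,1}(Q)=\inf_{Q=AB}\|A\|_{2\to\infty}\|B\|_{1\to1},
$$

where the factors are real and the inner dimension is finite but arbitrary. This quantity governs the space of factorization-based turnstile quantile sketches [4]. It also determines the error of Laplace matrix mechanisms for continual counting [1, 3]. The dyadic factorization gives $\gamma_{2,1}(Q)=O(\log^{3/2}n)$.

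The following lower bounds were known.

- Arkhipov and Kalinin [1] proved $\Omega(\log^{3/2}n)$ for factors with entries in $\{0,1\}$.
- Lin, Mirrokni and Woodruff [6] proved $\Omega\big(\log^{3/2}n/(\log\log n)^{3/2}\big)$ for real factors. They use Haar projections, a numerical-sparsity decomposition and the Schatten $2/3$ quasi-norm.
- Bulánek, Kumar, Meka, Nelson and Sarlós [4] proved $\Omega(\log^{3/2}n/\log\log n)$, using martingale concentration on the dyadic tree.
- Bhowmik and Hasan [3] proved the sharp order $\Omega(\log^{3/2}n)$. They use aggregate column widths, a reverse Hardy inequality and the $2/3$-nuclear quasi-norm. This is the simplest earlier proof we know, and Section 3 compares it with ours.
- Harrison and Leeman [5] proved tight error bounds for all differentially private continual counting mechanisms, using a tree decoder, martingales and group privacy. Applied to the Laplace matrix mechanism, their theorem also gives the sharp order.

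We prove the following.

**Theorem 1.** *Let $n,m\ge1$, and let $Q=AB$ with $A\in\mathbb R^{n\times m}$ and $B\in\mathbb R^{m\times n}$. Then*

$$
n\ln n\;\le\;\sum_{i,k}A_{ik}^2+\sqrt8\,\sum_{k,j}|B_{kj}|, \tag{1}
$$

*and consequently*

$$
\|A\|_{2\to\infty}\|B\|_{1\to1}\;\ge\;\frac{(\ln n)^{3/2}}{\sqrt{54}}. \tag{2}
$$

Since $\ln\ln n\ge1$ for $n\ge16$, this implies the main theorem of [6] and removes its $\log\log n$ loss.

**What is new.** The order $\log^{3/2}n$ is due to [3]. Our contribution is a shorter and more elementary proof. It establishes the additive inequality (1) directly, and (2) follows by rescaling. The proof also improves the constant in front of $(\ln n)^{3/2}$, from about $5.4\cdot10^{-5}$ in [3] to $1/\sqrt{54}>0.136$.

## 2. The proof

For a matrix $M$, let $\|M\|$ denote its Euclidean operator norm.

**Lemma.** *If $M=\sum_{k=1}^m u_kv_k^T$ is a square matrix with $\|M\|\le1$, then*

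$$
\operatorname{tr}M\le\sum_k\min\{1,\ \|u_k\|_2\|v_k\|_2\}.
$$

*Proof.* Let $K=\{k:\|u_k\|_2\|v_k\|_2>1\}$, and let $P$ be the orthogonal projection onto the span of $\{u_k:k\in K\}$. If $(z_i)$ is an orthonormal basis of this span, then

$$
\operatorname{tr}M=\operatorname{tr}(PM)+\operatorname{tr}((I-P)M)
=\sum_i z_i^TMz_i+\sum_{k\notin K}v_k^T(I-P)u_k
\le |K|+\sum_{k\notin K}\|u_k\|_2\|v_k\|_2 .\qquad\square
$$

*Proof of Theorem 1.* Write $Q=\sum_k a_kb_k^T$, where $a_k$ is column $k$ of $A$ and $b_k^T$ is row $k$ of $B$. Let $S$ be the shift matrix, with $Se_j=e_{j+1}$ for $j<n$ and $Se_n=0$. Then $Q=I+S+S^2+\cdots$.

**One band.** For an integer $1\le h\le n$, put

$$
W=Q(I-S^h)=I+S+\dots+S^{h-1},\qquad H=W(I-S^h)^T .
$$

Since $\|S\|\le1$, we have $\|W\|\le h$. Column $j$ of $W$ is the indicator $w_j$ of $\{j,\dots,j+h-1\}\cap\{1,\dots,n\}$. Counting the ones of $W$ along its diagonals gives

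$$
\operatorname{tr}(WW^T)=\sum_{t=0}^{h-1}(n-t)\ge nh-\frac{h^2}{2}.
$$

Column $j$ of $H$ is $w_j-w_{j-h}$, where $w_i=0$ for $i\le0$. It has at most $2h$ nonzero entries, each equal to $\pm1$. The triangle inequality therefore gives $\|Hb_k\|_2\le\sqrt{2h}\,\|b_k\|_1$.

Now $WW^T=QH^T=\sum_k a_k(Hb_k)^T$. Applying the lemma to $M=WW^T/h^2$ yields

$$
\frac nh-\frac12\;\le\;\sum_k\min\Big\{1,\ \frac{\sqrt2\,\|a_k\|_2\|b_k\|_1}{h^{3/2}}\Big\}. \tag{3}
$$

**Summing over $h$.** Sum (3) over $h=1,\dots,n$. The left side sums to at least $n\ln n$, because $\sum_{h\le n}1/h\ge\ln n+\frac12$ by the trapezoid rule.

On the right, fix $k$ and put $\alpha=\|a_k\|_2$ and $\beta=\|b_k\|_1$. If $\alpha=0$, this index contributes nothing. Otherwise, its summand is nonincreasing in $h$, so it contributes at most

$$
\int_0^{\alpha^2}1\,dx+\int_{\alpha^2}^\infty\frac{\sqrt2\,\alpha\beta}{x^{3/2}}\,dx
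=\alpha^2+\sqrt8\,\beta .
$$

Summing over $k$ proves (1).

**Rescaling.** The right side of (1) is at most $n\|A\|_{2\to\infty}^2+\sqrt8\,n\|B\|_{1\to1}$. For (2) we may assume $n\ge2$. Replacing $(A,B)$ by $(\lambda A,B/\lambda)$ with $\lambda>0$ changes neither $AB$ nor the left side of (2). So we may also assume $\|A\|_{2\to\infty}^2=\frac13\ln n$. Then (1) gives $\sqrt8\,\|B\|_{1\to1}\ge\frac23\ln n$, and hence

$$
\|A\|_{2\to\infty}\|B\|_{1\to1}\ge\sqrt{\frac{\ln n}{3}}\cdot\frac{\ln n}{\sqrt{18}}=\frac{(\ln n)^{3/2}}{\sqrt{54}}.\qquad\square
$$

**Remark.** Inequality (1) involves only sums of entries. The same rescaling therefore proves (2) with its left side replaced by the averaged quantity

$$
\Big(\frac1n\sum_{i,k}A_{ik}^2\Big)^{1/2}\cdot\frac1n\sum_{k,j}|B_{kj}| .
$$

In particular, it recovers the lower bound of [3] for the normalized Frobenius cost $n^{-1/2}\|A\|_F\|B\|_{1\to1}$.

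## 3. Comparison and credit

The proof of Bhowmik and Hasan [3] has three stages.

1. They prove that, for $1\le r\le n/16$, the columns of $Q$ have total distance $\Omega(n^{3/2}/\sqrt r)$ from every $r$-dimensional subspace. To do so, they fix a distance threshold and suppose that half of the columns are close. They then extract $2r$ disjoint long intervals whose endpoints index close columns, and apply Bessel's inequality.
2. They sort the rank-one terms by size and bound the tails of the sorted sequence from below by these widths. A reverse Hardy inequality converts the tail bounds into a lower bound on $\sum_k(\|a_k\|_2\|b_k\|_1)^{2/3}$. This is a quantitative form of an approximation-space theorem of Pietsch and Hinrichs–Pietsch.
3. They pass to the factorization cost by Hölder's inequality.

Our proof needs no width estimate or selection of intervals. The matrices $W$ do not depend on the factorization, and the lower bound at each scale is a count of their ones.

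It also needs no sorting or Hardy-type inequality. In (3), each rank-one term is charged independently of the others, so the sum over scales reduces to one elementary integral. Splitting that integral at $\|a_k\|_2^2$ separates $A$ from $B$, which removes the need for Hölder's inequality. The same argument covers every $n$.

Several underlying ideas come from earlier work. Projecting away the largest rank-one terms, and obtaining the logarithm from a harmonic sum, both appear in [3]. The columns of $H$ are sliding versions of the Haar test vectors used in [4, 6]. Away from the boundary, $WW^T/h$ is the Toeplitz matrix of the Fejér kernel.

The lemma is an elementary special case of the classical subadditivity of $\sum_i\min\{1,\sigma_i(M)\}$, where the $\sigma_i(M)$ are the singular values [7, 8]. See [2, §5] for a rank-plus-remainder proof of that general fact. Section 2 does not use it.

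## 4. A second application of the lemma

This section is not needed for Theorem 1. The space bound of [4] contains a second factorization cost, $\|A\|_{\infty\to\infty}\|B\|_{1\to1}$, where $\|A\|_{\infty\to\infty}$ is the largest $\ell_1$ norm of a row of $A$. The dyadic factorization makes this cost $O(\log^2n)$. With one more factor of $W$, our argument shows that this order is also optimal.

**Theorem 2.** *Every real factorization $Q=AB$ satisfies*

$$
\|A\|_{\infty\to\infty}\|B\|_{1\to1}\ge\frac{(\ln n)^2}{16\sqrt2}.
$$

*Proof.* Assume $n\ge2$ and keep the notation of Section 2. Put $G=(I-S^h)W$ and

$$
M=h^{-3}\,W^TW^2=h^{-3}\,W^TQG=h^{-3}\sum_k(W^Ta_k)(G^Tb_k)^T .
$$

Then $\|M\|\le1$. The rows of $W$ have Euclidean norm at most $\sqrt h$, and those of $G$ have norm at most $\sqrt{2h}$. Hence $\|W^Ta_k\|_2\le\sqrt h\,\|a_k\|_1$ and $\|G^Tb_k\|_2\le\sqrt{2h}\,\|b_k\|_1$.

For $0\le t<h$, the coefficient of $S^t$ in $W^2$ is $t+1$. Therefore

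$$
\operatorname{tr}(W^TW^2)=\sum_{t=0}^{h-1}(t+1)(n-t)=\frac{nh(h+1)}2-\frac{h^3-h}3 .
$$

The lemma now gives

$$
\frac n{2h}+\frac n{2h^2}-\frac13\le\sum_k\min\Big\{1,\ \frac{\sqrt2\,\|a_k\|_1\|b_k\|_1}{h^2}\Big\}.
$$

Sum over $h=1,\dots,n$. The left side sums to at least $\frac n2\ln n+\frac n2-\frac n3\ge\frac n2\ln n$. On the right, compare with an integral as before, now split at $x=\|a_k\|_1$. The index $k$ contributes at most $\|a_k\|_1+\sqrt2\,\|b_k\|_1$. Summing over $k$ and dividing by $n$, we obtain

$$
\tfrac12\ln n\le\|A\|_{\infty\to\infty}+\sqrt2\,\|B\|_{1\to1}.
$$

Rescale so that $\|A\|_{\infty\to\infty}=\frac14\ln n$. Then $\|B\|_{1\to1}\ge(\ln n)/(4\sqrt2)$, and the theorem follows. $\square$
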